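\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Fits}{\{-1,1\}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pri}{\operatorname{Pr}_i}
\newcommand{\norm}[1]{\lVert #1\rVert_2}

\title{A Short Proof of the $k^{\frac{q}{q-2}}$ Lower Bound for\\
Locally Decodable Codes from Reweighted Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
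In a $q$-query locally decodable code $\Code\colon\{0,1\}^k\to\{0,1\}^n$,
each message bit can be predicted with advantage $\eps$ from $q$ positions
of a codeword in which a $\delta$ fraction of the positions are corrupted.
Janzer and Manohar proved that for odd $q\ge3$ such a code satisfies
$k\le O_q(n^{1-2/q}\eps^{-6-2/q}\delta^{-2-2/q}\log n)$. Their proof
decomposes the hypergraph of queries into a regular part and several heavy
parts, and it analyzes two different kinds of Kikuchi graph.

We give a short proof that has no decomposition, uses one Kikuchi matrix,
and does not depend on the parity of $q$. It also improves the bound by a
factor of $\eps^2\delta^2$. The idea is to pair up intersecting hyperedges
at random, using weights obtained by maximizing a single product. The
first-order condition at the maximum gives all the degree bounds that the
spectral argument needs.
\end{abstract}

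\section{Introduction}

A code $\Code\colon\{0,1\}^k\to\{0,1\}^n$ is a $(q,\delta,\eps)$-locally
decodable code (LDC) if, given any word within distance $\delta n$ of a
codeword $\Code(b)$, a decoder can read $q$ positions and guess a requested
bit $b_i$ with probability at least $\frac12+\eps$. How short such a code
can be has been open since the work of Katz and Trevisan~\cite{KT00}. For
$q=2$ the optimal length is exponential in $k$~\cite{KW04,GKST06}. For
$q\ge3$ there are codes of subexponential length~\cite{Yek08,Efr09}, and
the known lower bounds are only polynomial.

Kerenidis and de Wolf~\cite{KW04} showed that $k\le\tilde O(n^{1-2/q})$
when $q$ is even. Reaching the same exponent for odd $q$ took two more
decades. Alrabiah, Guruswami, Kothari and Manohar~\cite{AGKM23} did so for
$q=3$. The general case was settled independently by Basu, Hsieh, Kothari
and Lin~\cite{BHKL25}, who lose a factor of $\log^4n$, and by Janzer and
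Manohar~\cite{JM25}, whose bound is
\begin{equation}\label{eq:jm}
k\le O_q\bigl(n^{1-\frac2q}\,\eps^{-6-\frac2q}\,\delta^{-2-\frac2q}\log n\bigr).
\end{equation}
Both proofs are much longer than the proof for even $q$. We give a short
proof of the following theorem, which implies~\eqref{eq:jm} because
$\eps,\delta\le1$.

\begin{mtheorem}\label{thm:main}
For every integer $q\ge3$, every $(q,\delta,\eps)$-locally decodable code
$\Code\colon\{0,1\}^k\to\{0,1\}^n$, linear or not, satisfies
\[
k\le O_q\bigl(n^{1-\frac2q}\,\eps^{-4-\frac2q}\,\delta^{-\frac2q}\log n\bigr).
\]
Hence $n\ge\Omega\bigl((k/\log k)^{\frac q{q-2}}\bigr)$ for fixed
$q,\delta,\eps$.
\end{mtheorem}

The proof in~\cite{JM25} has three components. A greedy decomposition
removes the hyperedges that contain a heavy set and introduces new variables
for those sets. The remaining hyperedges are refuted by the Cauchy--Schwarz
trick and a Kikuchi graph. The removed ones are refuted by a second,
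imbalanced bipartite Kikuchi graph, which needs its own degree analysis. We
dispense with the first and third components, and apply Cauchy--Schwarz once
to the whole instance. What makes this possible is a reweighting of the
hyperedges (Claim~\ref{claim:weights}), proved by taking one derivative. We
quote only two results, the normal form for LDCs and the matrix Khintchine
inequality, and~\cite{JM25} quotes the same two.

\paragraph{Related work.}
Our framework is that of~\cite{AGKM23}: view the code as an XOR instance,
split the message bits into two random halves, and apply matrix Khintchine
to Kikuchi matrices, which originate in~\cite{WAM19}. Cancelling common
subsets of any size, the balanced split of what remains, and the shape of
our degree thresholds come from~\cite{GKM22,HKM23}. We prune rows by
conditional first moments, following~\cite{Yan24,JM25}.

The closest argument in strategy is~\cite{BHKL25}, which also uses
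Cauchy--Schwarz throughout, after decomposing the hypergraph into
``approximately strongly regular'' pieces. That notion is used again
in~\cite{Lin26}, and the recent proofs of the hypergraph Moore
bound~\cite{BKNPW26,SH26} also treat odd arity by decomposition. The
optimization that we use instead is classical. Its optimality conditions are
those of the log-optimal portfolio~\cite[Section~16.2]{CT06}, and the
resulting weights are proportionally fair in the sense of
Kelly~\cite{Kel97}. Our contribution is to pair hyperedges according to
these weights, and to show that this pairing works for arbitrary matchings.

\section{Proof Overview}

An LDC gives $q$-uniform matchings $H_1,\dots,H_k$, each with $m\approx\delta n$
hyperedges, such that the parity of the codeword on any $C\in H_i$ is
correlated with $b_i$. Put $p=m^{-2/q}$. We aim to show that
$k\lesssim pn\log n$.

\subsection{Even $q$: splitting a constraint into spread halves}

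Say informally that a random set $A$ is spread if
$\Pr[Q\subseteq A]\lesssim p^{|Q|}$ for all $Q$. The Kikuchi method gives
$k\lesssim pn\log n$ whenever, for each $i$, a random constraint for $b_i$
can be cut into two spread halves. When $q$ is even, any half $A$ of a
random $C\in H_i$ will do. A nonempty set $Q$ lies in at most one hyperedge
of the matching, so for $|Q|\le q/2$ we have
$\Pr[Q\subseteq A]\le1/m=p^{q/2}\le p^{|Q|}$. When $q$ is odd, the larger
half has more than $q/2$ elements and this fails.

\subsection{Odd $q$: choosing a partner by weight}

The Cauchy--Schwarz trick pairs $C$ with a partner $C'$ that shares a
nonempty \emph{core} $U$ with it, and works with the even set $C\oplus C'$.
The halves can now fail to be spread in two ways. Given $U$, the partner may
be too likely to contain some larger set $U\cup Q$. Or, on average over $U$,
it may be too likely to contain some small set $Q$. Choosing large cores
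greedily cures the first problem but not the second. This is the obstacle at
$q=7$ described in~\cite[Section~2.2]{JM25}.

We choose the partner with probability proportional to a weight $w(C')$. The
weighted degree of \emph{every} nonempty set $Q$ will be at most
$\max(p^{|Q|},p^{q/2})$, and we only use cores at which this bound is
attained. These two properties rule out both failures. The remaining
requirement is that $C$ be uniformly distributed, so that the instance
itself is unchanged. One maximization achieves all three.

\paragraph{Roadmap.}
Section~\ref{sec:prelims} states the two quoted facts.
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two lemmas, which
are proved in Sections~\ref{sec:pairing} and~\ref{sec:kikuchi}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

From now on bits take values in $\Fits$. For $x\in\Fits^n$ and
$S\subseteq[n]$, write $x_S=\prod_{v\in S}x_v$. Then
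$x_Sx_T=x_{S\oplus T}$, where $\oplus$ is symmetric difference. For
$f\colon\Fits^n\to\R$, let $\val(f)=\max_xf(x)$. A \emph{$q$-uniform
matching} is a family of pairwise disjoint $q$-subsets of $[n]$. The norm
$\norm{\cdot}$ is Euclidean for vectors and spectral for matrices.

\subsection{Locally decodable codes}

\begin{definition}
Let $\Code\colon\Fits^k\to\Fits^n$. It is \emph{$(q,\delta,\eps)$-locally
decodable} if some randomized algorithm, for all $b$, all $i\in[k]$ and all
$y$ within Hamming distance $\delta n$ of $\Code(b)$, reads at most $q$
positions of $y$ on input $i$ and outputs $b_i$ with probability at least
$\frac12+\eps$. It is \emph{$(q,\delta,\eps)$-normally decodable} if there
are $q$-uniform matchings $H_1,\dots,H_k$, each of size at least $\delta n$,
such that $\Pr_b[\Code(b)_C=b_i]\ge\frac12+\eps$ for all $i$ and all
$C\in H_i$, where $b$ is uniform in $\Fits^k$.
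\end{definition}

\begin{fact}[Normal form, {\cite[Lemma~6.2]{Yek12}}]\label{fact:normal}
If a $(q,\delta,\eps)$-locally decodable code $\Fits^k\to\Fits^n$ exists,
then so does a $(q,\delta',\eps')$-normally decodable code
$\Fits^k\to\Fits^{n'}$ with $n'=O_q(n)$,
$\delta'\ge\eps\delta/(3q^22^{q-1})$ and $\eps'\ge\eps/2^{2q}$.
\end{fact}

\subsection{Matrix concentration}

\begin{fact}[Matrix Khintchine, {\cite[Theorem~4.1.1]{Tro15}}]\label{fact:khintchine}
If $M_1,\dots,M_t$ are fixed real $N\times N$ matrices with
$\norm{M_i}\le\Delta$, and $b_1,\dots,b_t$ are independent uniform signs,
then $\E\norm{\sum_ib_iM_i}\le\Delta\sqrt{2t\log(2N)}$.
\end{fact}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Fact~\ref{fact:normal}, it is enough to show that a
$(q,\delta,\eps)$-\emph{normally} decodable code satisfies
\begin{equation}\label{eq:goal}
k\le O_q\bigl(n^{1-\frac2q}\,\eps^{-4}\,\delta^{-\frac2q}\log n\bigr).
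\end{equation}
Fix such a code, and discard hyperedges until each $H_i$ has exactly
$m=\lceil\delta n\rceil$ of them. Put $p=m^{-2/q}$, so that $1/n\le p\le1$.
Let $H$ be the disjoint union of the $H_i$. Thus each member of $H$ has a
unique \emph{color} $i\in[k]$, even if the same set occurs in several
matchings.

We use the following variant of the usual notion of a spread
measure (see~\cite{FKNP21}).

\begin{definition}
A random set $A\subseteq[n]$ is \emph{spread} if $|A|\le q$ always, and
$\Pr[Q\subseteq A]\le4^qp^{|Q|}$ for every $Q\subseteq[n]$.
\end{definition}

The first lemma pairs the hyperedges so that each pair has spread halves.
The second turns spread halves into a matrix of bounded norm.

\begin{lemma}[Pairing]\label{lem:pairing}
There are jointly distributed hyperedges $C,C'\in H$, with colors $I,J$, and
sets $U,A,B\subseteq[n]$ such that:
\begin{enumerate}[(1)]
\item $C$ is uniform in $H$, and given $U$, the hyperedges $C$ and $C'$ are
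independent and identically distributed;
\item $\Pr[I=J]\le2^qpn/k$;
\item $A\oplus B=C\oplus C'$, and for every $i\in[k]$, both $A$ and $B$ are
spread conditionally on $I=i$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Kikuchi matrix]\label{lem:kikuchi}
There are an integer $N\le(n+1)^{pn+q}$ and vectors $z_x\in\R^N$ with
$\norm{z_x}\le1$, one for each $x\in\Fits^n$, with the following property.
For every random triple $(A,B,\sigma)$ in which $A$ and $B$ are spread and
$\sigma\in\{-1,0,1\}$, there is a matrix $M$ with $\norm{M}\le O_q(1)$ and
\[
z_x^\top Mz_x=\E[\sigma x_Ax_B]\qquad\text{for all }x\in\Fits^n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the random variables of Lemma~\ref{lem:pairing}, and define
$\Phi_b(x)=\E[b_Ix_C]$. Substituting $x=\Code(b)$ shows that
$\E_b[\val(\Phi_b)]\ge2\eps$.

Let $L$ be an independent, uniformly random subset of $[k]$. Distinct $i,j$
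satisfy $i\in L$ and $j\notin L$ with probability $1/4$. So Cauchy--Schwarz,
with items (1) and (3) of Lemma~\ref{lem:pairing}, gives
\begin{equation}\label{eq:cs}
\Phi_b(x)^2\le\E_U\bigl[\E[b_Ix_C\mid U]^2\bigr]=\E[b_Ib_Jx_Ax_B]
\le\Pr[I=J]+4\,\E_L[f_{L,b}(x)],
\end{equation}
where, since $I$ is uniform in $[k]$,
\[
f_{L,b}(x)=\frac1k\sum_{i\in L}b_i\,
\E\bigl[\one[J\notin L]\,b_J\,x_Ax_B\bigm|I=i\bigr].
\]
Fix $L$ and the bits $(b_j)_{j\notin L}$. For each $i\in L$, apply
Lemma~\ref{lem:kikuchi} to the triple $(A,B,\one[J\notin L]\,b_J)$
conditioned on $I=i$. The resulting matrices $M_i$ do not depend on
$(b_i)_{i\in L}$, and
$f_{L,b}(x)=\frac1kz_x^\top\bigl(\sum_{i\in L}b_iM_i\bigr)z_x$. Averaging
over $(b_i)_{i\in L}$ and using Fact~\ref{fact:khintchine},
\[
\E[\val(f_{L,b})]\le\frac1k\,\E\Bigl\lVert\sum_{i\in L}b_iM_i\Bigr\rVert_2
\le O_q\Bigl(\sqrt{\frac{pn\log n}k}\Bigr).
\]
Now maximize~\eqref{eq:cs} over $x$, average over $b$, and use item (2):
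\[
4\eps^2\le\E_b[\val(\Phi_b)^2]
\le\frac{2^qpn}k+O_q\Bigl(\sqrt{\frac{pn\log n}k}\Bigr).
\]
One of the last two terms is at least $2\eps^2$, and in either case
$k\le O_q(\eps^{-4}pn\log n)$. As $p\le(\delta n)^{-2/q}$, this
proves~\eqref{eq:goal}. For the last sentence of the theorem, we may assume
that $n\le k^{q/(q-2)}$. Then $\log n=O(\log k)$, and we rearrange.
\end{proof}

\section{Pairing the Hyperedges}\label{sec:pairing}

Here we prove Lemma~\ref{lem:pairing}. For a nonempty set $Q\subseteq[n]$
and weights $w\colon H\to\R_{>0}$, define
\[
\tau(Q)=\max\bigl(p^{|Q|},\,p^{q/2}\bigr),\qquad
\deg_w(Q)=\sum_{D\in H:\,Q\subseteq D}w(D).
\]

\paragraph{Step 1: choosing the weights.}
The following claim takes the place of a hypergraph decomposition.

\begin{claim}\label{claim:weights}
There are weights $w\colon H\to\R_{>0}$ and a probability distribution $\nu$
on the nonempty subsets of $[n]$ such that:
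\begin{enumerate}[(a)]
\item $\deg_w(Q)\le\tau(Q)$ for every nonempty $Q$, with equality if
$\nu(Q)>0$;
\item if we draw $U\sim\nu$ and then pick a hyperedge $D\supseteq U$ with
probability $w(D)/\tau(U)$, the result is uniform in $H$.
\end{enumerate}
\end{claim}

\begin{proof}
For a distribution $\nu$ and $D\in H$, let
$W_\nu(D)=\sum_{\emptyset\ne Q\subseteq D}\nu(Q)/\tau(Q)$. Choose $\nu$ to
maximize $\prod_{D\in H}W_\nu(D)$. The maximum exists by compactness, and it
is positive because the uniform distribution gives a positive value. Set
\[
w(D)=\frac1{|H|\,W_\nu(D)}.
\]
Fix a nonempty $Q$, and let $\nu_t$ be the mixture that equals $Q$ with
probability $t$ and follows $\nu$ otherwise. By maximality,
\[
0\ge\frac d{dt}\Big|_{t=0^+}\frac1{|H|}\sum_{D\in H}\log W_{\nu_t}(D)
=\sum_{D\in H}w(D)\Bigl(\frac{\one[Q\subseteq D]}{\tau(Q)}-W_\nu(D)\Bigr)
=\frac{\deg_w(Q)}{\tau(Q)}-1.
\]
This is the inequality in (a). The mean of $\deg_w(Q)/\tau(Q)$ over
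$Q\sim\nu$ is $\sum_Dw(D)W_\nu(D)=1$, so equality holds on the support of
$\nu$. The sampling in (b) is therefore well defined, and it returns $D$
with probability $w(D)W_\nu(D)=1/|H|$.
\end{proof}

\paragraph{Step 2: sampling the pair.}
Draw $U\sim\nu$, and given $U$ draw $C$ and $C'$ independently as in (b).
This gives item (1). Write $\Pri$ for probability conditioned on $I=i$.
Under $\Pri$, the hyperedge $C$ is uniform in the matching $H_i$, so
\begin{equation}\label{eq:first}
\Pri[Q\subseteq C]\le1/m=p^{q/2}\le\tau(Q)\qquad\text{for every nonempty }Q.
\end{equation}
Since $U\subseteq C$, it follows that $\Pri[U=Q]\le\tau(Q)$. Conditioning on
$C$ does not change the law of $C'$ given $U$, and so
\begin{equation}\label{eq:second}
\Pri[C'=D]=\sum_{\emptyset\ne Q\subseteq D}\Pri[U=Q]\,\frac{w(D)}{\tau(Q)}
\le2^qw(D)\qquad\text{for every }D\in H.
\end{equation}
Item (2) follows, because $\tau(\{v\})=p$ for each $v\in[n]$:
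\[
\Pr[I=J]=\frac1k\sum_{i=1}^k\sum_{D\in H_i}\Pri[C'=D]
\le\frac{2^q}k\sum_{D\in H}w(D)
\le\frac{2^q}k\sum_{v\in[n]}\deg_w(\{v\})\le\frac{2^qpn}k.
\]

\paragraph{Step 3: splitting the pair.}
Let $r=q-|U|\le q-1$. By any fixed rule, partition
$C\setminus U=A_1\sqcup B_1$ and $C'\setminus U=A_2\sqcup B_2$ with
$|A_1|=|B_2|=\lceil r/2\rceil$ and $|B_1|=|A_2|=\lfloor r/2\rfloor$. Put
$A=A_1\oplus A_2$ and $B=B_1\oplus B_2$. Then $A\oplus B=C\oplus C'$, and
\begin{equation}\label{eq:sizes}
|A_1|,|A_2|\le q/2,\qquad|A_1|+|A_2|=q-|U|.
\end{equation}
The sets $B_1,B_2$ also satisfy~\eqref{eq:sizes}, which is all we use about
the sizes. So it suffices to show that $A$ is spread under $\Pri$.

Fix $Q$ with $1\le|Q|\le q$, as other sizes are trivial. If $Q\subseteq A$,
then one of the at most $2^q$ partitions $Q=Q_1\sqcup Q_2$ with
$|Q_1|,|Q_2|\le q/2$ has $Q_1\subseteq A_1$ and $Q_2\subseteq A_2$. We show
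that for each fixed partition this event has probability at most
$2^qp^{|Q|}$.

If $Q_1=\emptyset$, then $|Q|\le q/2$ and the event implies
$Q\subseteq C'$. By~\eqref{eq:second} and (a),
\[
\Pri[Q\subseteq C']\le2^q\deg_w(Q)\le2^q\tau(Q)=2^qp^{|Q|}.
\]

If $Q_1\ne\emptyset$, the event requires $(U,C)$ to satisfy
$Q_1\subseteq C$, $U\cap Q_2=\emptyset$ and $|Q|\le q-|U|$.
By~\eqref{eq:first}, this has probability at most $p^{q/2}$. Given any such
$(U,C)$, the probability that $Q_2\subseteq C'$ is
\[
\frac{\deg_w(U\cup Q_2)}{\tau(U)}\le\frac{\tau(U\cup Q_2)}{p^{|U|}}
=\max\bigl(p^{|Q_2|},\,p^{q/2-|U|}\bigr)\le p^{|Q|-q/2},
\]
where the last step uses $|Q_1|\le q/2$ and $|Q|\le q-|U|$. The product of
the two bounds is $p^{|Q|}$. This proves item (3), and with it
Lemma~\ref{lem:pairing}.\qed

\section{Kikuchi Matrices from Spread Sets}\label{sec:kikuchi}

Here we prove Lemma~\ref{lem:kikuchi}. A Kikuchi matrix joins the row
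$Z\cup A$ to the column $Z\cup B$, for a padding set $Z$. We draw $Z$ from a
product measure, which avoids all estimates of binomial coefficients.

Let $\rho=p/(16q)$, and let $\mu(S)=\rho^{|S|}(1-\rho)^{n-|S|}$ be the law
of a set containing each element of $[n]$ independently with probability
$\rho$. Index the coordinates of $\R^N$ by the subsets of $[n]$ of size at
most $pn+q$, so that $N\le(n+1)^{pn+q}$. Define $z_x(S)=\sqrt{\mu(S)}\,x_S$.
Then $\norm{z_x}\le1$.

\paragraph{Step 1: bounding the degrees.}
Let $Z\sim\mu$ be independent of $(A,B,\sigma)$. For every $S\subseteq[n]$,
\begin{equation}\label{eq:degree}
\Pr[Z\cup A=S]=g(S)\,\mu(S),\qquad\text{where}\quad
g(S)=\E_A\bigl[\rho^{-|A|}\,\one[A\subseteq S]\bigr].
\end{equation}
The number $g(S)$ plays the role of the degree of row $S$. For any fixed set
$A_0$ of size at most $q$, spreadness gives
\[
\E_Z[g(Z\cup A_0)]=\E_A\bigl[\rho^{-|A\cap A_0|}\bigr]
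\le\sum_{Q\subseteq A_0}\rho^{-|Q|}\Pr[Q\subseteq A]
\le4^q(1+16q)^q=:\Gamma.
\]
The same statements hold for the function $h$ defined like $g$, with $B$ in
place of $A$.

\paragraph{Step 2: pruning.}
Given the values of $A$ and $B$, call $Z$ \emph{good} if
\[
Z\cap(A\cup B)=\emptyset,\qquad|Z|\le pn,\qquad
g(Z\cup A)\le8\Gamma,\qquad h(Z\cup B)\le8\Gamma.
\]
The first condition fails with probability at most $2q\rho\le1/8$. Each of
the others fails with probability at most $1/8$ by Markov's inequality. So
for every value of $(A,B,\sigma)$, the set $Z$ is good with probability at
least $1/2$.

Now sample $(A,B,\sigma)$ from its original law, and then sample $Z^*$ from
$\mu$ conditioned on being good. Put $X=Z^*\cup A$ and $Y=Z^*\cup B$. These
sets have size at most $pn+q$, and $X\oplus Y=A\oplus B$. The conditioning
at most doubles the probability of any outcome, so~\eqref{eq:degree} gives
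$\Pr[X=S]\le2g(S)\mu(S)$. Moreover, $X=S$ is impossible unless
$g(S)\le8\Gamma$. The same reasoning applies to $Y$, and hence
\begin{equation}\label{eq:flat}
\Pr[X=S]\le16\Gamma\mu(S)\quad\text{and}\quad\Pr[Y=S]\le16\Gamma\mu(S)
\qquad\text{for all }S.
\end{equation}

\paragraph{Step 3: defining the matrix.}
Let
\[
M(S,T)=\frac{\E\bigl[\sigma\,\one[X=S,\ Y=T]\bigr]}{\sqrt{\mu(S)\mu(T)}}.
\]
Then $z_x^\top Mz_x=\E[\sigma x_Xx_Y]=\E[\sigma x_Ax_B]$. For unit vectors
$u,v\in\R^N$, Cauchy--Schwarz and~\eqref{eq:flat} give
\[
u^\top Mv=\E\Bigl[\sigma\,\frac{u(X)}{\sqrt{\mu(X)}}\,
\frac{v(Y)}{\sqrt{\mu(Y)}}\Bigr]
\le\E\Bigl[\frac{u(X)^2}{\mu(X)}\Bigr]^{1/2}\,
\E\Bigl[\frac{v(Y)^2}{\mu(Y)}\Bigr]^{1/2}\le16\Gamma.
\]
Thus $\norm{M}\le16\Gamma=O_q(1)$, which proves Lemma~\ref{lem:kikuchi}.\qed

\begin{thebibliography}{BKNPW26}\small

\bibitem[AGKM23]{AGKM23}
O.~Alrabiah, V.~Guruswami, P.~K.~Kothari and P.~Manohar.
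A near-cubic lower bound for 3-query locally decodable codes from semirandom
CSP refutation. \emph{STOC}, 2023. arXiv:2308.15403.

\bibitem[BHKL25]{BHKL25}
A.~Basu, J.-T.~Hsieh, P.~K.~Kothari and A.~D.~Lin.
Improved lower bounds for all odd-query locally decodable codes.
\emph{FOCS}, 2025. arXiv:2411.14361.

\bibitem[BKNPW26]{BKNPW26}
A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang.
The hypergraph Moore bound. arXiv:2607.14068, 2026.

\bibitem[CT06]{CT06}
T.~M.~Cover and J.~A.~Thomas.
\emph{Elements of Information Theory}, second edition. Wiley, 2006.

\bibitem[Efr09]{Efr09}
K.~Efremenko.
3-query locally decodable codes of subexponential length. \emph{STOC}, 2009.

\bibitem[FKNP21]{FKNP21}
K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park.
Thresholds versus fractional expectation-thresholds.
\emph{Annals of Mathematics} 194, 2021.

\bibitem[GKM22]{GKM22}
V.~Guruswami, P.~K.~Kothari and P.~Manohar.
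Algorithms and certificates for Boolean CSP refutation: smoothed is no
harder than random. \emph{STOC}, 2022. arXiv:2109.04415.

\bibitem[GKST06]{GKST06}
O.~Goldreich, H.~Karloff, L.~J.~Schulman and L.~Trevisan.
Lower bounds for linear locally decodable codes and private information
retrieval. \emph{Computational Complexity} 15, 2006.

\bibitem[HKM23]{HKM23}
J.-T.~Hsieh, P.~K.~Kothari and S.~Mohanty.
A simple and sharper proof of the hypergraph Moore bound.
\emph{SODA}, 2023. arXiv:2207.10850.

\bibitem[JM25]{JM25}
O.~Janzer and P.~Manohar.
A $k^{\frac q{q-2}}$ lower bound for odd query locally decodable codes from
bipartite Kikuchi graphs. \emph{FOCS}, 2025. arXiv:2411.14276.

\bibitem[Kel97]{Kel97}
F.~Kelly.
Charging and rate control for elastic traffic.
\emph{European Transactions on Telecommunications} 8, 1997.

\bibitem[KT00]{KT00}
J.~Katz and L.~Trevisan.
On the efficiency of local decoding procedures for error-correcting codes.
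\emph{STOC}, 2000.

\bibitem[KW04]{KW04}
I.~Kerenidis and R.~de~Wolf.
Exponential lower bound for 2-query locally decodable codes via a quantum
argument. \emph{Journal of Computer and System Sciences} 69, 2004.

\bibitem[Lin26]{Lin26}
A.~D.~Lin.
A short proof and generalization of the rainbow cycle theorem and improved
bounds for binary even-query LCCs. arXiv:2611.05034, 2026.

\bibitem[SH26]{SH26}
A.~Schmidhuber and M.~B.~Hastings.
A spectral proof of the hypergraph Moore bound. arXiv:2607.26028, 2026.

\bibitem[Tro15]{Tro15}
J.~A.~Tropp.
An introduction to matrix concentration inequalities.
\emph{Foundations and Trends in Machine Learning} 8, 2015.

\bibitem[WAM19]{WAM19}
A.~S.~Wein, A.~El~Alaoui and C.~Moore.
The Kikuchi hierarchy and tensor PCA. \emph{FOCS}, 2019.

\bibitem[Yan24]{Yan24}
T.~Yankovitz.
A stronger bound for linear 3-LCC. \emph{FOCS}, 2024.

\bibitem[Yek08]{Yek08}
S.~Yekhanin.
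Towards 3-query locally decodable codes of subexponential length.
\emph{Journal of the ACM} 55, 2008.

\bibitem[Yek12]{Yek12}
S.~Yekhanin.
Locally decodable codes.
\emph{Foundations and Trends in Theoretical Computer Science} 6, 2012.

\end{thebibliography}
\end{document}
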